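\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\frakL{\mathfrak{L}}
\def\scrK{\mathcal{K}}
\def\Con{\mathfrak{C}\mathrm{on}}
\DeclareMathOperator\Lie{Lie}
\DeclareMathOperator\id{id}
\DeclareMathOperator\tr{tr}

\begin{document}
\title[The $K$-contact moment map]{A short proof of the $K$-contact moment map theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lejmi and Upmeier showed that the transverse Hermitian scalar curvature is a moment map for the action of strict contactomorphisms on $K$-contact structures. We give a short, self-contained proof, which uses no variation formula for a connection or a curvature. The sum of two $K$-contact structures intertwines them, and this leads to a closed formula for the difference of their moment maps. The theorem is the first-order term of that formula.
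\end{abstract}

\maketitle

\section{Introduction}

By the work of Fujiki~\cite{fuj} and Donaldson~\cite{don}, Hermitian scalar curvature is a moment map for the Hamiltonian group of a compact symplectic manifold, acting on the compatible almost-complex structures. He~\cite{he} proved a Sasakian version and predicted that integrability could be dropped. This was confirmed by Lejmi and Upmeier~\cite[Section~4.1]{lej-upm}, who based their theory of extremal $K$-contact metrics on it. Their proof combines a computation in Darboux coordinates with a formula, quoted from~\cite{gau}, for the first variation of the Hermitian scalar curvature. That formula, due to Mohsen in the almost-K\"ahler case, carries most of the difficulty.

The purpose of this note is to prove their result, Theorem~\ref{moment_map} below, directly from the definitions. For two $K$-contact structures $\Phi_0,\Phi_1$ and a basic function $f$ with contact vector field $X_f$, we show in Proposition~\ref{comparison} that
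\[
\int_M(\bar s_{\Phi_1}-\bar s_{\Phi_0})f\,dv_\eta
=\frac12\int_M\tr\bigl((\Phi_1-\Phi_0)(\Phi_0+\Phi_1)^{-1}\frakL_{X_f}(\Phi_0+\Phi_1)\bigr)\,dv_\eta .
\]
The right-hand side contains no connection, and its derivative at $\Phi_1=\Phi_0$ can be read off. The idea is to compare the two Hermitian connections only in the direction $X_f$. There each of them is the Lie derivative plus an endomorphism whose contribution integrates to zero.

Several other proofs are known in the symplectic case. Garc\'ia-Prada, Salamon and Trautwein~\cite[Theorem~2.6]{gst} express the Ricci form through an auxiliary torsion-free connection, show that the expression does not depend on this choice, and differentiate it. Dervan and Hallam~\cite{der-hal} apply equivariant Chern--Weil theory to the universal family over the space of almost-complex structures. The endomorphism just mentioned is, up to sign, the \emph{moment} of a connection in that theory~\cite[Section~7.1]{bgv}, and our Lemma~\ref{moment_lemma} corresponds to the vanishing of the Laplacian term in~\cite{der-hal}. The closest work is that of Diez and Ratiu~\cite[Section~5]{die-rat}. They construct a momentum map from a contraction given by the Cayley transform, and then identify it with a difference of Chern connections. The formula above should be regarded as a $K$-contact counterpart of their result. Our contribution is its derivation, which needs no auxiliary connection, universal family or contraction, and no identity for the Nijenhuis tensor.

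Section~\ref{prelim} fixes the definitions. The comparison formula is proved in Section~\ref{compare} and the theorem in Section~\ref{main}. In Section~\ref{futaki} we note that the invariance of the Futaki invariant can also be read off from the formula.

\section{Preliminaries}\label{prelim}

\subsection{$K$-contact structures}

Throughout, $(M,\eta)$ is a closed contact manifold of dimension $2n+1$ with Reeb field $\xi$. We put $\omega=d\eta$ and $dv_\eta=\eta\wedge\omega^n/n!$. The Lie algebra of the group $\Con(M,\eta)$ of diffeomorphisms preserving $\eta$ is identified with the space $C^\infty_B(M)$ of \emph{basic} functions, those with $\xi f=0$, by
\[
f\leftrightarrow X_f,\qquad \eta(X_f)=f,\qquad \iota_{X_f}\omega=-df .
\]
In particular $X_1=\xi$.

Let $\pi\colon TM\to\nu=TM/\mathbb{R}\xi$ be the projection. We identify $\nu$ with $\ker\eta$, and extend endomorphisms of $\nu$ to $TM$ by zero on $\xi$. The flow of $X\in\Lie\Con(M,\eta)$ preserves $\xi$ and $\ker\eta$. Hence $\frakL_X$ acts on sections of $\nu$ by $\frakL_X\pi Y=\pi[X,Y]$, and on endomorphisms by $\frakL_XE=\frakL_X\circ E-E\circ\frakL_X$. All traces are real traces on $\nu$.

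\begin{defn}
A \emph{$K$-contact structure} on $(M,\eta)$ is an endomorphism $\Phi$ of $\nu$ with $\Phi^2=-\id$ and $\frakL_\xi\Phi=0$, such that $g=\omega(\cdot,\Phi\,\cdot)$ is symmetric and positive definite on $\nu$. We write $\scrK_\eta$ for the space of all of these.
\end{defn}

Note that $\Phi$ is skew-symmetric for $g$, and so $\tr\Phi=0$.

\subsection{Hermitian curvature}

The \emph{transverse Levi-Civita connection} $D$ of $\Phi$ is the unique $g$-metric connection on $\nu$ that is torsion-free, meaning
\begin{equation}\label{torsion}
D_Y\pi Z-D_Z\pi Y=\pi[Y,Z].
\end{equation}
The \emph{transverse Hermitian connection} is
\[
\bar\nabla_Y=D_Y-\tfrac12\Phi\,(D_Y\Phi).
\]
It satisfies $\bar\nabla\Phi=0$, because $D_Y\Phi$ anticommutes with $\Phi$. With $\bar R_{Y,Z}=[\bar\nabla_Y,\bar\nabla_Z]-\bar\nabla_{[Y,Z]}$, the \emph{Hermitian Ricci form} and the \emph{transverse Hermitian scalar curvature} are
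\[
\bar\rho_\Phi=\tfrac12\tr(\Phi\bar R),\qquad \bar s_\Phi=2\Lambda\bar\rho_\Phi .
\]
Here the contraction $\Lambda\beta$ of a $2$-form $\beta$ is given by either of the formulas
\begin{equation}\label{Lambda}
(\Lambda\beta)\,dv_\eta=\beta\wedge\eta\wedge\frac{\omega^{n-1}}{(n-1)!},
\qquad
\Lambda\beta=\frac12\sum_{i=1}^{2n}\beta(e_i,\Phi e_i),
\end{equation}
where $(e_i)$ is a $g$-orthonormal frame of $\ker\eta$. By the first, $\Lambda$ is independent of $\Phi$.

\section{Comparison of two $K$-contact structures}\label{compare}

We begin with the usual integration by parts.

\begin{lem}\label{stokes}
If $\alpha$ is a $1$-form with $\alpha(\xi)=0$ and $f\in C^\infty_B(M)$, then
\[
\int_M f\,\Lambda(d\alpha)\,dv_\eta=-\int_M\alpha(X_f)\,dv_\eta .
\]
For $f=1$ this says that $\Lambda(d\alpha)$ has integral zero.
\end{lem}

\begin{proof}
The top-degree form $\alpha\wedge\omega^n$ is annihilated by $\iota_\xi$, so it vanishes. Inserting $X_f$ into $\alpha\wedge\eta\wedge\omega^n=0$ gives $\alpha(X_f)\,\eta\wedge\omega^n=n\,df\wedge\alpha\wedge\eta\wedge\omega^{n-1}$. Therefore
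\[
d(f\alpha\wedge\eta\wedge\omega^{n-1})=(n-1)!\,\bigl(\alpha(X_f)+f\Lambda(d\alpha)\bigr)\,dv_\eta,
\]
and Stokes' theorem applies.
\end{proof}

For $\Phi\in\scrK_\eta$ and $X\in\Lie\Con(M,\eta)$, the operators $\bar\nabla_X$ and $\frakL_X$ obey the same Leibniz rule. Their difference is thus an endomorphism of $\nu$, which we denote by
\[
m_\Phi(X)=\bar\nabla_X-\frakL_X .
\]

\begin{lem}\label{moment_lemma}
Let $X^\flat=g(\pi X,\pi\,\cdot)$. Then $\tr(\Phi\, m_\Phi(X))=-\Lambda(dX^\flat)$. In particular, this function has integral zero, and it vanishes identically for $X=\xi$.
\end{lem}

\begin{proof}
Put $E=D_X-\frakL_X$. As $\tr(D_X\Phi)=X(\tr\Phi)=0$, we have $\tr(\Phi\,m_\Phi(X))=\tr(\Phi E)$. By~\eqref{torsion}, $E\pi Y=D_Y\pi X$. Since $D$ is metric and torsion-free,
\[
dX^\flat(Y,Z)=g(E\pi Y,\pi Z)-g(E\pi Z,\pi Y),
\]
and the second formula in~\eqref{Lambda} yields $\Lambda(dX^\flat)=-\tr(\Phi E)$. The last two claims follow from Lemma~\ref{stokes} and from $\xi^\flat=0$.
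\end{proof}

\begin{prop}\label{comparison}
For $\Phi_0,\Phi_1\in\scrK_\eta$ the endomorphism $u=\Phi_0+\Phi_1$ of $\nu$ is invertible, and for every $f\in C^\infty_B(M)$ we have
\begin{equation}\label{formula}
\int_M(\bar s_{\Phi_1}-\bar s_{\Phi_0})f\,dv_\eta
=\frac12\int_M\tr\bigl((\Phi_1-\Phi_0)\,u^{-1}\,\frakL_{X_f}u\bigr)\,dv_\eta .
\end{equation}
\end{prop}

\begin{proof}
We have $\omega(v,uv)>0$ for $v\neq0$, so $u$ is invertible. Moreover,
\[
u\Phi_0=\Phi_1\Phi_0-\id=\Phi_1u .
\]
If $\bar\nabla^0,\bar\nabla^1$ are the Hermitian connections of $\Phi_0,\Phi_1$, then $\Phi_0$ is therefore parallel for both $\bar\nabla^0$ and $u^{-1}\circ\bar\nabla^1\circ u$. Their difference $C=u^{-1}\circ\bar\nabla^1\circ u-\bar\nabla^0$ is a $1$-form with values in the endomorphisms commuting with $\Phi_0$, and their curvatures are related by
\[
u^{-1}\bar R^1u-\bar R^0=d^{\bar\nabla^0}C+C\wedge C .
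\]
Multiply by $\Phi_0$ and take the trace. The last term drops out, since $\Phi_0[C_Y,C_Z]=[\Phi_0C_Y,C_Z]$. For the $1$-form $\alpha=\tr(\Phi_0C)$ we obtain $2\bar\rho_{\Phi_1}-2\bar\rho_{\Phi_0}=d\alpha$, whence
\begin{equation}\label{transgression}
\bar s_{\Phi_1}-\bar s_{\Phi_0}=\Lambda(d\alpha).
\end{equation}

Now let $X\in\Lie\Con(M,\eta)$. Substituting $\bar\nabla^j_X=\frakL_X+m_{\Phi_j}(X)$ gives
\[
C_X=u^{-1}(\frakL_Xu)+u^{-1}m_{\Phi_1}(X)\,u-m_{\Phi_0}(X),
\]
and so
\begin{equation}\label{key}
\alpha(X)=\tr\bigl(\Phi_0u^{-1}\frakL_Xu\bigr)+\tr\bigl(\Phi_1m_{\Phi_1}(X)\bigr)-\tr\bigl(\Phi_0m_{\Phi_0}(X)\bigr).
\end{equation}
For $X=\xi$ all three terms vanish, by $\frakL_\xi u=0$ and Lemma~\ref{moment_lemma}. We may thus apply Lemma~\ref{stokes} to~\eqref{transgression}. For $X=X_f$ the last two terms of~\eqref{key} integrate to zero by Lemma~\ref{moment_lemma}, which leaves
\[
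\int_M(\bar s_{\Phi_1}-\bar s_{\Phi_0})f\,dv_\eta
=-\int_M\alpha(X_f)\,dv_\eta
=-\int_M\tr\bigl(\Phi_0u^{-1}\frakL_{X_f}u\bigr)\,dv_\eta .
\]
This is~\eqref{formula}, because $-\Phi_0=\frac12(\Phi_1-\Phi_0)-\frac12u$ and $\tr(\frakL_{X_f}u)=X_f(\tr u)=0$.
\end{proof}

\section{The scalar curvature as a moment map}\label{main}

The tangent space $T_\Phi\scrK_\eta$ consists of the $g$-symmetric endomorphisms $A$ of $\nu$ with $A\Phi=-\Phi A$ and $\frakL_\xi A=0$. Each of them is the velocity of a smooth curve in $\scrK_\eta$, for instance $e^{t\Phi A/2}\,\Phi\, e^{-t\Phi A/2}$. The symplectic form of $\scrK_\eta$ (see~\cite[Section~4]{he}) is
\[
\mathbf{\Omega}_\Phi(A,B)=\frac12\int_M\tr(\Phi AB)\,dv_\eta .
\]
It is preserved by the action $\gamma\cdot\Phi=\gamma_*\Phi\gamma_*^{-1}$ of $\Con(M,\eta)$, whose fundamental vector fields are $\widehat X(\Phi)=-\frakL_X\Phi$.

\begin{thm}[Lejmi--Upmeier]\label{moment_map}
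Define $\mu\colon\scrK_\eta\to C^\infty_B(M)^*\cong\Lie\Con(M,\eta)^*$ by
\[
\mu(\Phi)(f)=-\int_M\bar s_\Phi\,f\,dv_\eta .
\]
Then $\Con(M,\eta)$ acts on $\scrK_\eta$ in a Hamiltonian fashion, with equivariant moment map $\mu$. That is, $\mu$ is equivariant, and for all $f\in C^\infty_B(M)$ the function $\mu^f=\mu(\cdot)(f)$ satisfies
\begin{equation}\label{moment_equation}
d\mu^f=-\iota_{\widehat X_f}\mathbf{\Omega}.
\end{equation}
\end{thm}

\begin{proof}
Let $\Phi_t$ be a smooth curve in $\scrK_\eta$ with $\Phi_0=\Phi$ and $\dot\Phi_0=A$. Apply~\eqref{formula} to the pair $\Phi,\Phi_t$, divide by $t$, and let $t\to0$. Since $(\Phi_t-\Phi)/t\to A$ and $u\to2\Phi$ smoothly, and $\Phi^{-1}=-\Phi$, we get
\[
d\mu^f(A)=\frac12\int_M\tr\bigl(A\,\Phi\,\frakL_{X_f}\Phi\bigr)\,dv_\eta
=\mathbf{\Omega}_\Phi(\frakL_{X_f}\Phi,A),
\]
which is~\eqref{moment_equation}.

The function $\bar s_\Phi$ is constructed naturally from $\eta$ and $\Phi$, so $\bar s_{\gamma\cdot\Phi}=\bar s_\Phi\circ\gamma^{-1}$ for $\gamma\in\Con(M,\eta)$. As $\gamma$ preserves $dv_\eta$, it follows that $\mu(\gamma\cdot\Phi)(f\circ\gamma^{-1})=\mu(\Phi)(f)$. This is equivariance, since $\gamma_*X_f=X_{f\circ\gamma^{-1}}$.
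\end{proof}

\begin{rem}
The constant in~\eqref{moment_equation} depends on conventions and can be absorbed into $\mathbf\Omega$. Our $\bar s_\Phi$ is the scalar curvature of the transverse metric $g$ when $\Phi$ is Sasakian, and our constant agrees with~\cite[Theorem~A]{gst}. In~\cite{lej-upm} the form $\mathbf\Omega$ has no factor $\frac12$, the equation is written with the opposite sign, and the Ricci form is minus a contraction of $\Phi\bar R$. If this contraction is taken to be the real trace, then $\bar s_\Phi$ is replaced by $-2\bar s_\Phi$, and~\eqref{moment_equation} becomes exactly the equation stated there.
\end{rem}

\begin{rem}
On a closed symplectic manifold $(M,\omega)$, take $\nu=TM$ and the volume form $\omega^n/n!$, and delete all mention of $\eta$ and $\xi$. The same argument then proves the theorem of Fujiki and Donaldson.
\end{rem}

\section{The Futaki invariant}\label{futaki}

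The right-hand side of~\eqref{formula} vanishes when $X_f$ preserves both structures. This gives the invariance property of~\cite[Section~5]{lej-upm}, with no need to join the structures by a path.

\begin{cor}
If $\Phi_0,\Phi_1\in\scrK_\eta$ satisfy $\frakL_{X_f}\Phi_0=\frakL_{X_f}\Phi_1=0$, then
\[
\int_M\bar s_{\Phi_0}f\,dv_\eta=\int_M\bar s_{\Phi_1}f\,dv_\eta .
\]
\end{cor}

Taking $f=1$ shows that the mean value $s_0$ of $\bar s_\Phi$ is the same for all $\Phi\in\scrK_\eta$. Consequently, for any Lie subgroup $G\subset\Con(M,\eta)$, the \emph{$K$-contact Futaki invariant}
\[
\Lie(G)\to\mathbb{R},\qquad X\mapsto\int_M\eta(X)\,(\bar s_\Phi-s_0)\,dv_\eta
\]
does not depend on the choice of a $G$-invariant $\Phi\in\scrK_\eta$.

{\small
\begin{thebibliography}{9}
\bibitem{bgv} N.~Berline, E.~Getzler and M.~Vergne,
\emph{Heat kernels and Dirac operators}, Grundlehren Math. Wiss. \textbf{298}, Springer, Berlin (1992).
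\bibitem{der-hal} R.~Dervan and M.~Hallam,
\emph{The universal structure of moment maps in complex geometry}, J. \'Ec. polytech. Math. \textbf{13} (2026), 399--436.
\bibitem{die-rat} T.~Diez and T.~S.~Ratiu,
\emph{Norm-squared of the momentum map in infinite dimensions with applications to K\"ahler geometry and symplectic connections}, arXiv:2405.13308.
\bibitem{don} S.~K.~Donaldson,
\emph{Remarks on gauge theory, complex geometry and $4$-manifold topology}, in Fields Medallists' Lectures, World Scientific (1997), 384--403.
\bibitem{fuj} A.~Fujiki,
\emph{Moduli space of polarized algebraic manifolds and K\"ahler metrics}, Sugaku Expositions \textbf{5} (1992), 173--191.
\bibitem{gst} O.~Garc\'ia-Prada, D.~A.~Salamon and S.~Trautwein,
\emph{Complex structures, moment maps, and the Ricci form (extended version)}, arXiv:1805.00536.
\bibitem{gau} P.~Gauduchon,
\emph{Calabi's extremal K\"ahler metrics: An elementary introduction}, lecture notes.
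\bibitem{he} W.~He,
\emph{On the transverse scalar curvature of a compact Sasaki manifold}, arXiv:1105.4000.
\bibitem{lej-upm} M.~Lejmi and M.~Upmeier,
\emph{Extremal K-contact metrics}, arXiv:1410.1370.
\end{thebibliography}
}
\end{document}
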